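# Branching of massive BMS₃ modules to the boundary Carrollian conformal algebra, and Whittaker modules with central charge or higher spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzaglo, He, Pham, Tan, Vishwa and Zhao showed that a generic massive BMS₃ module splits into two summands over the boundary Carrollian conformal algebra (BCCA). They conjectured that both summands are indecomposable. We disprove this conjecture and decompose the restriction completely, for all parameters: each summand is a direct sum of infinitely many copies of one explicit indecomposable module. For generic parameters we also determine the submodules and endomorphisms. We then extend their Whittaker theorem in two directions. We find all Whittaker pairs that admit a nonzero central charge, and we give the irreducibility criterion for every higher spin BCCA.

## 1. Setting and results

### 1.1. Definitions

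Let $k$ be a field of characteristic zero. The algebra $\mathfrak{bms}$ has basis $L_n,M_n$ ($n\in\mathbb Z$) and central elements $C_L,C$. The $M_n$ commute, and
$$[L_n,L_l]=(n-l)L_{n+l}+\tfrac{n^3-n}{12}\delta_{n,-l}C_L,\qquad [L_n,M_l]=(n-l)M_{n+l}+\tfrac{n^3-n}{12}\delta_{n,-l}C.$$
Put
$$O_n=L_n-L_{-n},\quad \widehat O_n=L_n+L_{-n},\quad P_n=M_n+M_{-n},\quad \widehat P_n=M_n-M_{-n}.$$
The BCCA, including its centre, is $\mathfrak b=\mathcal O\ltimes\mathfrak p$. Here $\mathcal O=\operatorname{span}\{O_n:n\ge1\}$, and $\mathfrak p=\operatorname{span}\{C,P_n:n\ge0\}$ is abelian. For $n\ge1$ and $l\ge0$,
$$\begin{aligned}[O_n,O_l]&=(n-l)O_{n+l}-(n+l)O_{n-l},\\ [O_n,P_l]&=(n-l)P_{n+l}+(n+l)P_{n-l}+\tfrac{n^3-n}{6}\delta_{nl}C.\end{aligned}\tag{1}$$

**Massive modules.** Fix $m,s,c_L,c\in k$. On the abelian ideal $\mathfrak a=\operatorname{span}\{C,M_n:n\in\mathbb Z\}$ define $\phi(M_n)=m\delta_{n0}$ and $\phi(C)=c$. The *massive module* $V$ (see [BO]) is the $\mathfrak{bms}$-module induced from a line $kv$ on which $\mathfrak a$, $L_0$, $C_L$ act by $\phi$, $s$, $c_L$. It has the PBW basis
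$$O_{p_1}\cdots O_{p_i}\widehat O_{q_1}\cdots\widehat O_{q_j}v,\qquad p_1\ge\dots\ge p_i\ge1,\quad q_1\ge\dots\ge q_j\ge1.\tag{2}$$
Let $V^+$ and $V^-$ be the spans of these vectors with $j$ even and $j$ odd. They are called $\widehat V$ and $\widehat W$ in [B].

Put $d_n=m+\frac{n^2-1}{24}c$. Exactly one of the following cases holds, and we attach an index set $J$ to each.

- *Generic:* $d_n\ne0$ for all $n\ge1$. Put $J=\{0\}$.
- *Exceptional:* $c\neq0$ and $d_N=0$ for some, necessarily unique, $N\ge1$. Put $J=\{0,N\}$.
- *Null:* $m=c=0$. Put $J=\emptyset$.

**Whittaker modules.** Following [BM, B], a *Whittaker pair* $(\mathfrak g,\mathfrak n)$ consists of a Lie algebra $\mathfrak g$ and a subalgebra $\mathfrak n$ with two properties: the lower central series of $\mathfrak n$ has zero intersection, and $\mathfrak n$ acts locally nilpotently on $\mathfrak g/\mathfrak n$. A *Whittaker module* is a $\mathfrak g$-module that is locally finite over $\mathfrak n$.

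**Higher spin.** For $\beta\in k$, let $\mathfrak b_\beta=\mathcal O\ltimes\mathcal P_\beta$ be the centreless BCCA of spin $1-\beta$. By [B, §§4–5], it has a basis $\mathcal U_i,\mathcal V_i$ ($i\ge-1$) in which the $\mathcal V_i$ commute and
$$\begin{aligned}[\mathcal U_i,\mathcal U_j]&=(i-j)(\mathcal U_{i+j+2}-4\,\mathcal U_{i+j}),\\ [\mathcal U_i,\mathcal V_j]&=\gamma_{ij}(4\mathcal V_{i+j}-\mathcal V_{i+j+2})-\beta\mathcal V_{i+j+2},\qquad \gamma_{ij}=j+1+\beta(i+1).\end{aligned}\tag{3}$$
The usual centreless BCCA is $\mathfrak b_{-1}=\mathfrak b/kC$. For $n\ge0$ put $\mathcal F_n=\operatorname{span}\{\mathcal U_i,\mathcal V_i:i\ge n\}$. For a character $\psi$ of $\mathcal F_n$ put $\mathcal M_\psi=\operatorname{Ind}_{\mathcal F_n}^{\mathfrak b_\beta}k_\psi$.

### 1.2. Previous results

The BCCA was introduced in [BC]. To my knowledge, the best previous results on these modules are the following, from [B].

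1. The $\mathfrak b$-module $U(\mathfrak b)v$ is simple exactly in the generic case (Theorem 1.1(4)).
2. In the generic case $V=V^+\oplus V^-$ as $\mathfrak b$-modules (Theorem 1.2). Conjecture 1.3 asserts that $V^+$ and $V^-$ are indecomposable.
3. For $\beta=-1$ and $n\ge1$, $\mathcal M_\psi$ is simple if and only if $\psi(\mathcal V_{2n})\ne0$ or $\psi(\mathcal V_{2n-1})\ne0$. For $n=0$ the criterion is $\psi(\mathcal V_0)\ne0$ (Theorem 1.8).

Whittaker modules with nonzero central charge, and the higher spin case, are left open in [B, §§1, 7].

### 1.3. New results

Make $k[t_J]=k[t_j:j\in J]$ a $\mathfrak p$-module by
$$C\mapsto c,\qquad P_j\mapsto\phi(P_j)+\partial/\partial t_j\quad(j\in J),\qquad P_n\mapsto0\quad(n\notin J).$$
Define
$$E=\operatorname{Ind}_{\mathfrak p}^{\mathfrak b}k[t_J].$$
This module depends only on $m$ and $c$.

**Theorem A.** *For all $m,s,c_L,c$, the $\mathfrak b$-module $E$ is indecomposable, $V^\pm$ are $\mathfrak b$-submodules of $V$, and*
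$$V^+\cong V^-\cong V\cong E^{\oplus\mathbb N}.$$
*In particular, Conjecture 1.3 of [B] is false for both summands and for every choice of parameters.*

For $a\in\mathfrak a$ write $\bar a=a-\phi(a)$. Let $\mathcal C$ be the category of $\mathfrak b$-modules on which $C$ acts by $c$, every $\bar P_n$ is locally nilpotent, and every vector is killed by almost all $P_n$.

**Theorem B.** *In the generic case, $\mathcal C$ contains $V$ and is equivalent to the category of $k[z]$-modules on which $z$ is locally nilpotent. The equivalence sends $E$ to $k[t]$ and $V$ to $H\otimes k[t]$, where $z=d/dt$ and $H$ has countably infinite dimension. Consequently:*

1. *The submodules of $V$ correspond bijectively to the $d/dt$-stable subspaces of $H\otimes k[t]$.*
2. *The proper submodules of $E$ form a chain $0=E_0\subset E_1\subset\cdots$ with union $E$, and $E_{r+1}/E_r\cong U(\mathfrak b)v$.*
3. *$\operatorname{End}_{\mathfrak b}E\cong k[[z]]$ and $\operatorname{End}_{\mathfrak b}V\cong\operatorname{End}_k(H)[[z]]$.*
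4. *Every quotient of $V$ is a direct sum of copies of $E$. Thus every indecomposable summand of $V$ is isomorphic to $E$, and $V$ has no maximal $\mathfrak b$-submodule.*

For $\psi\in\mathfrak p^*$ put $\mathcal O_\psi=\{X\in\mathcal O:\psi([X,\mathfrak p])=0\}$ and $W_\psi=\operatorname{Ind}_{\mathfrak p}^{\mathfrak b}k_\psi$.

**Theorem C.** *Let $c\ne0$.*

1. *If $\psi\in\mathfrak p^*$ and $\psi(C)=c$, then $\dim\mathcal O_\psi\le1$.*
2. *A Whittaker pair $(\mathfrak b,\mathfrak n)$ has a nonzero Whittaker module on which $C$ acts by $c$ if and only if $\mathfrak n\subseteq\mathfrak p$.*
3. *Let $k=\mathbb C$. The simple Whittaker modules for $(\mathfrak b,\mathfrak p)$ on which $C$ acts by $c$ are exactly the following, with $\psi(C)=c$:*
   - *$W_\psi$, where $\mathcal O_\psi=0$;*
   - *$W_\psi/U(\mathfrak b)(X-\xi)1$, where $\mathcal O_\psi=\mathbb CX\neq0$ and $\xi\in\mathbb C$.*

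   *The first case holds whenever $\{n\ge1:\psi(P_n)\ne0\}$ is finite and nonempty.*

**Theorem D.** *Let $\beta\ne-1$ and let $\psi$ be a character of $\mathcal F_n$. Then $\mathcal M_\psi$ is simple if and only if*
$$n\ge1,\qquad \psi([\mathcal U_{-1},\mathcal V_{2n}])\ne0,\qquad (1-\beta)a\ne2n+1\ \text{ for all }a\in\{1,\dots,2n+1\}.$$
*For $\beta\neq0,1$, the middle condition is equivalent to $\psi(\mathcal V_{2n-1})\ne0$.*

Together with [B, Theorem 1.8], this settles every spin. The last condition has no counterpart in [B]. For example, if an integer spin $1-\beta\ge3$ divides $2n+1$, then no $\mathcal M_\psi$ is simple.

**Method.** We study induced modules through the action of an ideal, as in [Bl, CG]. Differential operators in PBW coordinates are also used in [DG], for a different algebra. The proof of Theorem B follows the pattern of Kashiwara's equivalence for $D$-modules and Skryabin's equivalence for Whittaker modules. The main new point is that, after the $\mathcal O$-directions are removed, $\bar P_0$ acts to leading order as a Laplacian in infinitely many variables. The copies of $E$ are indexed by harmonic polynomials.

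## 2. Three lemmas

Let $\mathfrak i$ be an ideal of a Lie algebra $\mathfrak g$, let $\mathfrak s\supseteq\mathfrak i$ be a subalgebra, and let $Q$ be an $\mathfrak s$-module. Choose an ordered basis $(X_i)$ of a vector space complement of $\mathfrak s$. Sending each ordered monomial $X^\alpha$ to $x^\alpha$ identifies $\operatorname{Ind}_{\mathfrak s}^{\mathfrak g}Q$ with $k[x]\otimes Q$. For $a\in\mathfrak i$ and $X^\alpha=X_{i_1}\cdots X_{i_r}$, put
$$a_\alpha=[\cdots[[a,X_{i_1}],X_{i_2}],\dots,X_{i_r}]\in\mathfrak i.$$

**Lemma 1.** *An element $a\in\mathfrak i$ acts on $k[x]\otimes Q$ as $\sum_\alpha\frac{1}{\alpha!}\partial^\alpha\otimes a_\alpha$.*

*Proof.* Repeated use of $aX=Xa+[a,X]$ gives $aX^\mu=\sum_{\alpha\le\mu}\binom\mu\alpha X^{\mu-\alpha}a_\alpha$. No reordering is needed, because subwords of an ordered monomial are ordered. ∎

Consider commuting operators $(T_i)$ on a space $Y$ such that each vector is killed by almost all of them. Call the family *integrable* if, for every finitely supported family $(w_i)$ in $Y$ with $T_iw_j=T_jw_i$, there is $w\in Y$ with $T_iw=w_i$ for all $i$. For a single operator this means surjectivity.

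The family $(\partial/\partial x_i)$ on $k[x]\otimes Q$ is integrable: if the $w_i$ are homogeneous of degree $r$, take $w=\frac1{r+1}\sum x_iw_i$. If the $A_i$ are commuting automorphisms of $Q$, then $(\partial/\partial x_i\otimes A_i)$ is also integrable, as one sees by replacing $w_i$ with $A_i^{-1}w_i$.

**Lemma 2.** *Let $(T_i)$ be commuting operators on $Y$ such that each vector is killed by almost all of them. Let $F_rY$ be an increasing exhaustive filtration with $F_rY=0$ for $r<0$. Suppose that $T_iF_rY\subseteq F_{r-e}Y$ for a fixed $e\geq1$, and let $\sigma_i$ be the induced operator of degree $-e$ on $\operatorname{gr}Y$, called the symbol of $T_i$. If $(\sigma_i)$ is integrable, then $(T_i)$ is integrable and*
$$\operatorname{gr}\Big(\bigcap_i\ker T_i\Big)=\bigcap_i\ker\sigma_i.$$

*Proof.* We claim that a finitely supported compatible family $(w_i)$ in $F_rY$ equals $(T_iw)$ for some $w\in F_{r+e}Y$. This is trivial for $r<0$. In general, integrability of $(\sigma_i)$ gives $w'\in F_{r+e}Y$ with $w_i-T_iw'\in F_{r-1}Y$ for all $i$. These differences are again finitely supported and compatible, so induction proves the claim.

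Now let $f\in\operatorname{gr}_rY$ be killed by all $\sigma_i$, and lift it to $w\in F_rY$. Then $T_iw\in F_{r-e-1}Y$. By the claim, $(T_iw)=(T_iw')$ for some $w'\in F_{r-1}Y$. So $w-w'$ is a lift of $f$ in the joint kernel. The opposite inclusion is clear. ∎

The next lemma is an elementary case of Matlis's structure theory of injective modules [M].

**Lemma 3.** *Let $(z_j)_{j\in J}$ be a finite integrable family of locally nilpotent operators on $K$, with joint kernel $H$. Then $K\cong H\otimes k[t_J]$, with $z_j$ acting as $\partial/\partial t_j$.*

*Proof.* Choose a linear projection $\pi:K\to H$ and put
$$\Phi(w)=\sum_\alpha\pi(z^\alpha w)\otimes t^\alpha/\alpha!.$$
The sum is finite, $\Phi z_j=\partial_{t_j}\Phi$, and $\Phi$ is the identity on $H$. Every nonzero subspace stable under the $z_j$ meets $H$ nontrivially, so $\ker\Phi=0$.

We show by induction on degree that each $p\in H\otimes k[t_J]$ lies in the image. By induction, $\partial_{t_j}p=\Phi(w_j)$ for some $w_j$. Injectivity gives $z_iw_j=z_jw_i$, so $w_j=z_jw$ for some $w$. Then $p-\Phi(w)$ is constant, and hence lies in $\Phi(H)$. ∎

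## 3. Proof of Theorem A

### Step 1. Coordinates

Use (2) to identify $V$ with $k[x,y]$, where $x_n$ corresponds to $O_n$ and $y_n$ to $\widehat O_n$ for $n\ge1$. The filtration by total degree is the PBW filtration, and $O_n$ acts on $\operatorname{gr}V$ as multiplication by $x_n$.

By Lemma 1, each $a\in\mathfrak a$ acts as the constant-coefficient operator
$$\sum_\alpha\phi(a_\alpha)\,\partial^\alpha/\alpha!.\tag{4}$$
Thus $\bar a$ lowers degree and commutes with every partial derivative.

If $n$ exceeds the sum of the indices of the factors of $X^\alpha$, then $(P_n)_\alpha\in\operatorname{span}\{M_l:l\neq0\}$. So each vector is killed by almost all $P_n$. In particular $V\in\mathcal C$.

For $l\in\mathbb Z$ and $n\ge1$, direct calculation gives
$$\begin{aligned}[P_l,\widehat O_n]&=(l-n)\widehat P_{l+n}+(l+n)\widehat P_{l-n},\\ [\widehat P_l,\widehat O_n]&=(l-n)P_{l+n}+(l+n)P_{l-n}+\tfrac{l^3-l}{6}\delta_{|l|,n}C.\end{aligned}\tag{5}$$
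Since $\phi(\widehat P_l)=0$, equations (1) and (5) give
$$\phi([P_l,O_n])=-4nd_n\delta_{|l|,n},\qquad \phi([P_l,\widehat O_n])=0,\qquad \phi([\widehat P_l,\widehat O_n])=4l\,d_n\delta_{|l|,n}.\tag{6}$$

By (5), if $a\in\mathfrak p$ and $X^\alpha$ has an odd number of factors $\widehat O_n$, then $a_\alpha\in\operatorname{span}\{\widehat P_l\}$. So for $a\in\mathfrak p$, only terms of even order in $\partial_y$ occur in (4), and $\mathfrak p$ preserves $V^\pm$. By (2), each of $V^\pm$ is also a free $U(\mathcal O)$-module of countably infinite rank. Hence $V^\pm$ are $\mathfrak b$-submodules.

In the null case $\phi=0$, so $\mathfrak p$ acts by zero on $V$, and $E=U(\mathcal O)$. This module is indecomposable because $U(\mathcal O)$ is a domain. The theorem follows in that case, which we exclude from now on.

### Step 2. Removing the $\mathcal O$-directions

For $n\ge1$ define
$$T_n=-\frac{P_n}{4nd_n}\quad(n\notin J),\qquad T_N=\frac{\partial}{\partial x_N}\quad\text{(exceptional case only)}.$$
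These operators commute with each other and with $\mathfrak p$, and they preserve $V^\pm$. By (4) and (6), $T_n$ lowers degree and has symbol $\partial/\partial x_n$.

Put $K=\bigcap_n\ker T_n$ and $K^\pm=K\cap V^\pm$. Then $K=K^+\oplus K^-$ as $\mathfrak p$-modules, and Lemma 2 gives
$$\operatorname{gr}K=k[y].$$

The natural $\mathfrak b$-homomorphism $\operatorname{Ind}_{\mathfrak p}^{\mathfrak b}K=U(\mathcal O)\otimes K\to V$ preserves filtrations. Its associated graded map is the multiplication isomorphism $k[x]\otimes k[y]\to k[x,y]$. It is therefore an isomorphism, and
$$V^\pm\cong\operatorname{Ind}_{\mathfrak p}^{\mathfrak b}K^\pm.\tag{7}$$
On $K$, the element $C$ acts by $c$, and $P_n$ acts by zero for $n\notin J$. It remains to determine the operators $z_j=\bar P_j|_K$ for $j\in J$.

### Step 3. The remaining symbols

For $j\in J$, equation (6) shows that $\bar P_j$ has no first-order term. So $z_j$ lowers degree by at least two. For $a,b\ge1$, equations (5) and (6) give
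$$\phi([[P_j,\widehat O_a],\widehat O_b])=4(j^2-a^2)\,d_b\,(\delta_{b,j+a}+\delta_{b,|j-a|}).$$
For $j=0$ this is $-8a^2d_a\delta_{ab}$.

For $j=N$ we have $N^2-a^2=-24d_a/c$. The expression then equals $-96d_ad_b/c$ if $|a-b|=N$ or $a+b=N$, and it is zero otherwise.

Both expressions are symmetric in $a,b$. By (4), the symbols of $z_0$ and $z_N$ on $k[y]$ are therefore
$$\Delta_0=-4\sum_{a\ge1}a^2d_a\,\partial_{y_a}^2,\qquad \Delta_N=-\frac{48}{c}\sum_{\substack{a,b\ge1\\ |a-b|=N\text{ or }a+b=N}}d_ad_b\,\partial_{y_a}\partial_{y_b}.$$

**Claim.** *The family $(\Delta_j)_{j\in J}$ is integrable.*

It suffices to prove this on $Y=k[y_1,\dots,y_r]$ for all large $r$. The pairing $(f,g)\mapsto(f(\partial_y)g)(0)$ identifies $Y$ with the graded dual of $A=k[\eta_1,\dots,\eta_r]$. Under it, $\Delta_j$ is the transpose of multiplication by a quadratic form $q_j$.

In the generic case $q_0\ne0$. Multiplication by $q_0$ is injective, so $\Delta_0$ is surjective.

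In the exceptional case take $r\ge3N+1$. The form $q_0$ is diagonal of rank $r-1\ge3$, so it is irreducible. The form $q_N$ contains $\eta_{2N}\eta_{3N}$ with nonzero coefficient, so it is not a multiple of $q_0$. Thus $q_0$ and $q_N$ are coprime, and
$$A\xrightarrow{\ h\mapsto(q_Nh,\,-q_0h)\ }A^2\xrightarrow{\ (f,g)\mapsto q_0f+q_Ng\ }A$$
is exact in the middle. Taking graded duals shows that whenever $\Delta_Nf=\Delta_0g$, there is $h\in Y$ with $(f,g)=(\Delta_0h,\Delta_Nh)$. This proves the claim.

### Step 4. The decomposition

Apply Lemma 2 to $K$ with $e=2$. The family $(z_j)$ is integrable, and its joint kernel $H$ satisfies
$$\operatorname{gr}H=\{f\in k[y]:\Delta_jf=0\text{ for all }j\in J\}.$$
The subspaces $H^\pm=H\cap K^\pm$ correspond to the even and odd polynomials.

All $\Delta_j$ kill $y_a$ and $y_ay_{2a}$, where we take $a>N$ in the exceptional case. So both $H^+$ and $H^-$ have countably infinite dimension.

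Integrability passes to the direct summands $K^\pm$. Lemma 3 now gives $K^\pm\cong H^\pm\otimes k[t_J]$ as $\mathfrak p$-modules. By (7),
$$V^\pm\cong H^\pm\otimes E\cong E^{\oplus\mathbb N}.$$

### Step 5. Indecomposability of $E$

Identify $E$ with $k[x]\otimes k[t_J]$, filtered by total degree. By Lemma 1, every $\bar P_n$ acts as a constant-coefficient operator without constant term. By (6), its first-order part is $\partial/\partial t_n$ if $n\in J$, and $-4nd_n\,\partial/\partial x_n$ if $n\notin J$.

Let $Z$ be the joint kernel of all $\bar P_n$ on $E$. Every nonzero submodule meets $Z$ nontrivially, since a nonzero vector of least degree in it lies in $Z$.

In the generic case, the leading part of a vector in $Z$ is killed by all partial derivatives. Hence $Z=k1$.

In the exceptional case, that leading part lies in $k[x_N]$. Moreover $\phi([\mathfrak p,O_N])=0$, so $O_NZ\subseteq Z$. Induction on degree gives $Z=k[O_N]1$, a free $k[O_N]$-module of rank one. Each nonzero submodule of $E$ meets $Z$ in a nonzero ideal of $k[O_N]$.

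In both cases any two nonzero submodules of $E$ intersect nontrivially. So $E$ is indecomposable. ∎

## 4. Proof of Theorem B

The category $\mathcal C$ is closed under submodules and quotients. For $X\in\mathcal C$ put
$$\Omega(X)=\{w\in X:P_nw=0\text{ for all }n\ge1\},$$
and let $z$ act on it as $\bar P_0$. If $X\ne0$, then $\Omega(X)\ne0$. Indeed, on the $\mathfrak p$-module generated by a nonzero vector, the $P_n$ with $n\geq1$ are commuting nilpotent operators, and almost all of them are zero.

Conversely, let $Q$ be a $k[z]$-module with $z$ locally nilpotent. Make it a $\mathfrak p$-module by $C=c$, $P_0=2m+z$ and $P_n=0$ for $n\ge1$. Put
$$I(Q)=\operatorname{Ind}_{\mathfrak p}^{\mathfrak b}Q=k[x]\otimes Q.$$
By Lemma 1, the operators $P_n$ ($n\ge1$) and $\bar P_0-1\otimes z$ lower the $x$-degree. As in Step 1, each vector is killed by almost all $P_n$. Hence $I(Q)\in\mathcal C$. The functor $I$ is left adjoint to $\Omega$.

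By (1), the symbol of $P_n$ on $I(Q)$, for $n\geq 1$, is
$$-2n\,\frac{\partial}{\partial x_n}\otimes(2d_n+z).$$
The operators $2d_n+z$ commute, and they are invertible because $d_n\neq0$. By Lemma 2, $(P_n)_{n\ge1}$ is integrable on $I(Q)$ and $\Omega(I(Q))=1\otimes Q$. So the unit of the adjunction is an isomorphism.

Consider the counit $I(\Omega(X))\to X$. Its kernel meets $1\otimes\Omega(X)$ trivially. So $\Omega$ vanishes on the kernel, and the kernel is zero.

Let $Y\cong I(\Omega(X))$ be the image of the counit. Suppose $w\in X$ satisfies $P_nw\in Y$ for all $n\ge1$. Integrability on $Y$ gives $w'\in Y$ with $P_nw'=P_nw$ for all $n\ge1$. Then $w-w'\in\Omega(X)\subseteq Y$, so $w\in Y$. Thus $\Omega(X/Y)=0$, and $X=Y$. This proves the equivalence.

By definition $E=I(k[t])$ and $U(\mathfrak b)v\cong I(k)$. Section 3 gives $\Omega(V)=K\cong H\otimes k[t]$, which proves (1).

The proper $d/dt$-stable subspaces of $k[t]$ are the spaces of polynomials of degree less than $r$, for $r\geq0$. This proves (2).

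For any vector space $H'$, an endomorphism of $H'\otimes k[t]$ commuting with $d/dt$ is determined by its composite with evaluation at $t=0$. It is therefore uniquely of the form $\sum_{r\ge0}A_r\otimes(d/dt)^r$, with arbitrary $A_r\in\operatorname{End}_k(H')$. This proves (3).

Finally, $z$ is surjective on every quotient of $H\otimes k[t]$. By Lemma 3, such a quotient is a direct sum of copies of $k[t]$. This proves (4). ∎

## 5. Proof of Theorem C

**Part 1.** For $f=\sum f_nt^n\in k[t^{\pm1}]$ write
$$f'=t\frac{df}{dt},\qquad \langle f\rangle=f_0,\qquad L(f)=\sum f_nL_n,\qquad M(f)=\sum f_nM_n.$$
Let $A^\pm=\{f:f(t^{-1})=\pm f(t)\}$. Then $\mathcal O=L(A^-)$ and $\mathfrak p=M(A^+)\oplus kC$, and
$$[L(f),M(g)]=M(f'g-fg')+\tfrac1{12}\langle(f'''-f')g\rangle C.$$

For $f\in A^-$ put
$$S_f=ff''-\tfrac12(f')^2-\tfrac12f^2\in A^+.$$
Then $S_f'=f(f'''-f')$. For $u\in A^-$ we have $fu\in A^+$, and integration by parts gives
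$$[L(f),M(fu)]=-M(f^2u')-\tfrac1{12}\langle S_fu'\rangle C.$$
As $u$ runs through $A^-$, its derivative runs through all $w\in A^+$ with $\langle w\rangle=0$. Hence, if $L(f)\in\mathcal O_\psi$, there is a scalar $\kappa_f$ such that
$$\psi(M(f^2w))=\big\langle(\kappa_f-\tfrac c{12}S_f)\,w\big\rangle\qquad\text{for all }w\in A^+.$$

Suppose $L(f),L(g)\in\mathcal O_\psi$, where $f$ and $g$ have leading terms $t^r$ and $t^l$ with $r,l\geq1$. Compute $\psi(M(f^2g^2w))$ in two ways. Since $(h,w)\mapsto\langle hw\rangle$ is nondegenerate on $A^+$, we obtain
$$(\kappa_f-\tfrac c{12}S_f)\,g^2=(\kappa_g-\tfrac c{12}S_g)\,f^2.$$
Comparing coefficients of $t^{2r+2l}$ gives $c(r^2-1)=c(l^2-1)$, so $r=l$. All nonzero elements of $\mathcal O_\psi$ therefore have the same degree, and $\dim\mathcal O_\psi\le1$.

**Part 2.** If $\mathfrak n\subseteq\mathfrak p$, take any $W_\psi$ with $\psi(C)=c$. It is locally finite over $\mathfrak p$ by Lemma 1.

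Suppose $\mathfrak n\not\subseteq\mathfrak p$. Choose $x\in\mathfrak n$ whose $\mathcal O$-component is $O_r$ plus terms of smaller index. For $n>r$, equation (1) shows that $[x,P_n]$ has leading term $(r-n)P_{n+r}$. Modulo $\mathfrak p$, the bracket $[x,O_n]$ has leading term $(r-n)O_{n+r}$. Hence $\mathfrak b$ is finitely generated over $k[\operatorname{ad}x]$. Since $\operatorname{ad}x$ is locally nilpotent on $\mathfrak b/\mathfrak n$, it follows that $\dim\mathfrak b/\mathfrak n<\infty$.

Put $\mathfrak n'=\mathfrak n+kC$. A nonzero Whittaker module on which $C$ acts by $c$ would contain a nonzero finite-dimensional $\mathfrak n'$-module. Its normalised trace $\tau$ is a character of $\mathfrak n'$ with $\tau(C)=c$. Extend $\tau|_{\mathfrak n'\cap\mathfrak p}$ linearly to $\psi\in\mathfrak p^*$.

Let $\mathcal O'$ be the projection of $\mathfrak n'$ to $\mathcal O$, which is infinite-dimensional. If $X\in\mathcal O'$ lifts to $\tilde X\in\mathfrak n'$ and $a\in\mathfrak n'\cap\mathfrak p$, then
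$$\psi([X,a])=\tau([\tilde X,a])=0.$$
So $X\mapsto\psi([X,\cdot\,])$ maps $\mathcal O'$ to the finite-dimensional space $(\mathfrak p/(\mathfrak n'\cap\mathfrak p))^*$. Its kernel is infinite-dimensional and lies in $\mathcal O_\psi$. This contradicts Part 1.

**Part 3.** We use [CG, Theorem 3.3 and Corollary 3.12]. Applied over $\mathbb C$ to the ideal $\mathfrak p\subset\mathfrak b$, these results state:

- $W_\psi$ is simple if and only if $\mathcal O_\psi=0$.
- If $\mathcal O_\psi=\mathbb CX\ne0$, the maximal submodules of $W_\psi$ are exactly $U(\mathfrak b)(X-\xi)1$, for $\xi\in\mathbb C$.

A simple module that is locally finite over the abelian algebra $\mathfrak p$ contains a $\mathfrak p$-eigenvector. It is therefore a quotient of some $W_\psi$. By Part 1, the two cases above exhaust all possibilities.

Finally, suppose $e\ge1$ is maximal with $\psi(P_e)\ne0$. If $X$ equals $O_r$ plus terms of smaller index, then (1) gives
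$$\psi([X,P_{r+e}])=(2r+e)\psi(P_e)\ne0.$$
Hence $\mathcal O_\psi=0$. ∎

## 6. Proof of Theorem D

Write $\mathcal M=\mathcal M_\psi$, with generator $1$. In this section $\bar x=x-\psi(x)$ for $x\in\mathcal F_n$.

### Step 1. Reductions

*An $\mathcal F_n$-eigenvector $w\notin k1$ generates a proper submodule.* Indeed, that submodule is spanned by ordered monomials in the $\mathcal U_i,\mathcal V_i$ with $i<n$, applied to $w$. The PBW-graded space $\operatorname{gr}\mathcal M$ is a polynomial ring. So every nonzero vector of the submodule has degree at least $\deg w>0$.

If $\beta=0$, then $\mathcal V_{-1}$ is central, so $\mathcal V_{-1}1$ is such an eigenvector. The last condition of the theorem also fails, at $a=2n+1$. We may thus assume $\beta\ne0,-1$.

We claim that
$$\psi([\mathcal U_i,\mathcal V_j])=0\qquad\text{whenever }i+j\ge2n.\tag{8}$$
We also claim that, for $n\ge1$, there is a scalar $\nu$ such that
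$$\omega_i:=\psi([\mathcal U_i,\mathcal V_{2n-1-i}])=\big(2n+1-(1-\beta)(i+1)\big)\nu\qquad(-1\le i\le2n).\tag{9}$$

If $\beta=1$, then $[\mathcal U_i,\mathcal V_j]$ depends only on $i+j$, and it lies in $[\mathcal F_n,\mathcal F_n]$ when $i+j\ge2n$. Both claims follow.

If $\beta\ne1$ and $l\ge2n+1$, then by (3) the brackets $[\mathcal U_n,\mathcal V_{l-n}]$ and $[\mathcal U_{n+1},\mathcal V_{l-n-1}]$ span $k\mathcal V_l+k\mathcal V_{l+2}$. So $\psi(\mathcal V_l)=0$. Since $\gamma_{nn}=(n+1)(1+\beta)\ne0$, the bracket $[\mathcal U_n,\mathcal V_n]$ then gives $\psi(\mathcal V_{2n})=0$. Both claims follow, with $\nu=4\psi(\mathcal V_{2n-1})$.

If $n=0$, put $w=(2\mathcal V_{-1}-\psi(\mathcal V_1))1$. We have $[\mathcal U_0,\mathcal V_{-1}]=2\beta(2\mathcal V_{-1}-\mathcal V_1)$, so $\bar{\mathcal U}_0w=4\beta w$. All $\bar{\mathcal V}_j$ with $j\ge0$ kill $w$, and by (8) so do all $\bar{\mathcal U}_i$ with $i\ge1$. Hence $\mathcal M$ is reducible.

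Now let $n\ge1$, and let $\mathrm{Wh}$ be the joint kernel of all $\bar x$ for $x\in\mathcal F_n$. Since $\mathcal F_n$ acts nilpotently on $\mathfrak b_\beta/\mathcal F_n$, the operators $\bar x$ are nilpotent on each finite-dimensional piece of the PBW filtration. By Engel's theorem, every nonzero submodule meets $\mathrm{Wh}$ nontrivially. So $\mathcal M$ is simple if and only if $\mathrm{Wh}=k1$. By (9), it remains to prove
$$\mathrm{Wh}=k1\iff\omega_i\ne0\text{ for all }-1\le i\le2n.$$

Let $R=k[\mathcal V_{-1},\dots,\mathcal V_{n-1}]1$, regarded as a polynomial ring. The element $[\mathcal U_i,\mathcal V_j]$ acts on $R$ as multiplication by some $\theta_{ij}\in R$. By (8) and (9),
$$\theta_{ij}=0\quad(i+j\ge2n),\qquad \theta_{i,2n-1-i}=\omega_i.\tag{10}$$
For $i\ge n$, the operator $\bar{\mathcal U}_i$ acts on $R$ as the derivation $\sum_{j<n}\theta_{ij}\,\partial/\partial\mathcal V_j$.

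Identify $\mathcal M$ with $k[u_{-1},\dots,u_{n-1}]\otimes R$, where $u_i$ corresponds to $\mathcal U_i$. By Lemma 1, $\bar{\mathcal V}_j$ lowers the $u$-degree for $j\ge n$, with symbol $-\sum_{i<n}\theta_{ij}\,\partial/\partial u_i$.

### Step 2. Sufficiency

Suppose all $\omega_i$ are nonzero. Consider the square matrices
$$(\theta_{ij})_{-1\le i<n\le j\le2n}\qquad\text{and}\qquad(\theta_{ij})_{-1\le j<n\le i\le2n}.$$
By (10), both are triangular with nonzero scalar diagonal after their columns are reversed. So both are invertible over $R$.

The first matrix shows that the part of top $u$-degree of any $w\in\mathrm{Wh}$ is killed by every $\partial/\partial u_i$. Hence $w\in R$. The second then shows that $w$ is killed by every $\partial/\partial\mathcal V_j$. Hence $w\in k1$.

### Step 3. Necessity

Suppose $\mathrm{Wh}=k1$. For $n\le r\le2n+1$ put
$$Y_r=\{w\in\mathcal M:\ \bar{\mathcal V}_jw=0\text{ for }j\ge n,\quad \bar{\mathcal U}_iw=0\text{ for }i\ge r\}.$$
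We prove by induction on $r$ that
$$Y_r=k[\mathcal V_{2n-r},\dots,\mathcal V_{n-1}]1\qquad\text{and}\qquad\omega_i\ne0\ \text{ for }n\le i<r.\tag{11}$$
For $r=n$ this is the hypothesis.

Assume (11) for some $r\le2n$, and put $q=\mathcal V_{2n-1-r}$. If $\omega_r=0$, then (10) gives $q1\in Y_r$, contrary to (11). So $\omega_r\ne0$.

By (3), the space $Y_{r+1}$ is stable under $D=\omega_r^{-1}\bar{\mathcal U}_r$. By (8), it is stable under $q$. On this space $[D,q]=1$, and $D$ is locally nilpotent with kernel $Y_r$. If $w\in Y_{r+1}$ and $D^{e+1}w=0$, then $D^e$ kills $w-q^eD^ew/e!$. Induction on $e$ gives $Y_{r+1}=k[q]Y_r$. This proves (11) for $r+1$.

Thus $Y_{2n+1}=R$, and $\omega_n,\dots,\omega_{2n}$ are nonzero. By (9), $\nu\ne0$, and hence $\omega_{-1}\ne0$.

Suppose finally that one of $\omega_0,\dots,\omega_{n-1}$ is zero. By (10), the square matrix $(\theta_{ij})_{0\le i<n\le j<2n}$ over the domain $R$ is singular. So there are $p_0,\dots,p_{n-1}\in R$, not all zero, with
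$$\sum_{i=0}^{n-1}\theta_{ij}p_i=0\qquad(n\le j<2n).$$
The same equation holds for $j\ge2n$ by (10). The vector $w=\sum_{i=0}^{n-1}\mathcal U_ip_i$ is therefore killed by all $\bar{\mathcal V}_j$ with $j\ge n$, and $w\notin R$.

For every $l\ge2n+1$, equation (10) gives $\bar{\mathcal U}_lR=0$. Also, $\psi([\mathcal U_{l-n},\mathcal U_n])=0$ gives $\psi(\mathcal U_{l+2})=4\psi(\mathcal U_l)$. Hence
$$\bar{\mathcal U}_lw=\sum_{i=0}^{n-1}(l-i)(\mathcal U_{l+i+2}-4\,\mathcal U_{l+i})p_i=0\qquad(l\ge2n+1).$$
Thus $w\in Y_{2n+1}=R$, a contradiction. All $\omega_i$ are therefore nonzero. ∎
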